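\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mb}{\bar m}
\newcommand{\tho}{\text{\TH}}

\begin{document}

\title{Invertible Curvature Reconstruction and Tensor Polarizations\\
for Rotating Black Holes beyond General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringdown tests of general relativity need a dictionary between curvature perturbations, the metric, and the detector strain. In dynamical Chern-Simons gravity, such a dictionary was recently obtained for linear perturbations of nonrotating black holes. We construct the curvature-metric dictionary for arbitrary spin, to all orders in the coupling and in the perturbation amplitude. Its basis is an exact identity for any metric whose self-dual Weyl tensor has a simple nonzero eigenvalue. When linearized about Kerr, it reduces to the identity of Aksteiner, Andersson and B\"ackdahl. We use it to prove that perturbations of nonzero frequency, modulo gauge, are in one-to-one correspondence with the solutions of three coupled equations for three gauge-invariant quantities: two Weyl scalars and the scalar field. No constraint accompanies these equations, and both directions of the map use only differentiation and division by the frequency. The Teukolsky-Starobinsky identities of the theory follow, and we give the radial one in closed form at zero spin. For linear modes at any spin, we also prove that two asymptotic coefficients of the Weyl scalars fix both $h_+$ and $h_\times$, whatever the amplitude of the scalar wave.
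\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A black hole (BH) formed in a merger settles down by emitting quasinormal modes (QNMs), whose frequencies and amplitudes probe gravity in the strong-field regime~\cite{Berti}. These modes are most easily computed from curvature variables. Detectors respond to the metric, however, and the metric also enters the source terms at the next perturbative order. A ringdown calculation therefore needs a way to pass between the two descriptions.

In general relativity (GR), this passage is well understood. For nonrotating BHs, the Chandrasekhar transformation relates the Regge-Wheeler (RW) and Zerilli master functions to the Weyl scalars~\cite{Chandra}. For Kerr BHs, the Weyl scalars obey the Teukolsky equations~\cite{Teukolsky}, and vacuum metric perturbations follow from a Hertz potential~\cite{CCK}.

The situation is harder in dynamical Chern-Simons (dCS) gravity~\cite{dCS}. A scalar field couples to the gravitational perturbations and breaks isospectrality~\cite{Molina}. Rotating BHs carry scalar hair and are neither Ricci flat nor of Petrov type D~\cite{background}, so the perturbed Weyl scalars are no longer gauge invariant. Modified Teukolsky equations have been derived for such backgrounds~\cite{MTF,MTFdCS}. Their sources contain the metric, which at leading order in the coupling can be taken from GR.

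Wagle, Li, Chen and Yunes~\cite{WLCY} recently gave the dictionary for linear perturbations of nonrotating dCS BHs. They expressed the Weyl scalars through the master functions and the scalar field, and showed that the scalar term in this map does not reach the tensor polarizations. They left the Teukolsky-Starobinsky identities of the theory open, and singled out the extension to rotating BHs as the main open problem.

The available tools for rotating BHs invert the linearized Einstein operator of Kerr for a prescribed source. One class integrates transport equations along principal null rays, with compatible integration data~\cite{GHZ,HT,LY,LLY}. Transport methods can be iterated and have reached cubic order in GR~\cite{KY}. Li and Yunes suggested on this basis that spacetimes perturbatively connected to type D admit a local description in terms of Weyl scalars, and left the scope of this statement open~\cite{LY}. A second class, which is the closest to our work, rests on an operator identity of Aksteiner, Andersson and B\"ackdahl (AAB) for linearized gravity on vacuum type-D backgrounds~\cite{AAB,HT}. Wardell, Kavanagh and Dolan used it to recover sourced Kerr perturbations from both extreme Weyl scalars up to a time integral~\cite{WKD}. This scheme can also be iterated. Its variables are then the Kerr-linearized Weyl scalars of each metric coefficient, which are not gauge invariant beyond the first order.

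The goal of this paper is to obtain a gauge-invariant and invertible dictionary on the rotating dCS background itself. Schematically, we establish
\begin{equation}
\frac{\{\text{ringdown solutions }(g,\vartheta)\}}{\text{gauge}}
\;\longleftrightarrow\;
\{\text{solutions }(\psi_0,\psi_4,\varphi)\text{ of three scalar equations}\}.
\label{eq:scheme}
\end{equation}
Our main result is that Eq.~\eqref{eq:scheme} is a bijection for every spin, to all orders in the coupling and in the amplitude, provided that the frequencies are nonzero. Neither direction involves an integration. The proof also covers scalar-Gauss-Bonnet and higher-derivative gravity. Here ``all orders'' refers to formal power series, as is appropriate for an effective theory, and we make no claim of convergence.

The step that makes this possible is a nonlinear, off-shell version of the AAB identity, Eq.~\eqref{eq:identity}, which requires neither vacuum nor type D. We derive it from a Killing-spinor candidate built out of the Weyl tensor, an idea taken from characterizations of the Kerr metric~\cite{BVK,GVK}, in the transverse frame familiar from wave extraction~\cite{transverse}. The vector field in the identity fixes the gauge completely and so defines invariant variables, in the spirit of Ref.~\cite{CL}.

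We obtain two further results for linear modes. First, the Teukolsky-Starobinsky identities impose no constraint on a complex mode $(\psi_0,\psi_4,\varphi)$. They instead compute its Weyl scalars of the opposite duality. Second, the map from curvature to strain contains no scalar term at any spin. Two outgoing modes have the same $h_+$ and $h_\times$ if and only if they have the same $r^{-5}$ term in $\psi_0$ and the same $r^{-1}$ term in $\psi_4$.

In Sec.~\ref{sec:review}, we set up the field equations and the perturbative expansion. In Sec.~\ref{sec:identity}, we derive the exact identity, and in Sec.~\ref{sec:dictionary} we prove Eq.~\eqref{eq:scheme}. Section~\ref{sec:obs} treats the polarizations, and Sec.~\ref{sec:conclusions} concludes. The Appendix contains the algebra for the nonrotating limit.

We use $G=c=1$, the signature $(-,+,+,+)$, and the convention $[\nabla_a,\nabla_b]v_c=R_{cdab}v^d$. Latin indices are spacetime indices, and a dot denotes full contraction without complex conjugation. Null tetrads obey $l\cdot n=-1$ and $m\cdot\mb=1$. Except on $\mb$, a bar marks a background quantity.

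\section{Rotating BHs and their perturbations beyond GR}
\label{sec:review}

In this section, we collect the properties of the theory that are used later and define the class of perturbations we consider.

\subsection{Dynamical Chern-Simons gravity: theory and background}

The dCS Lagrangian is $\kappa R-\frac12(\nabla\vartheta)^2+\frac{\alpha}{4}\vartheta\,{}^*\!RR$, with $\kappa=(16\pi)^{-1}$~\cite{dCS}. Its field equations are $e_{ab}=0$ and $E=0$, where
\begin{align}
e_{ab}&=R_{ab}-\Sigma_{ab},\qquad
\Sigma_{ab}=\frac{1}{2\kappa}\nabla_a\vartheta\nabla_b\vartheta-\frac{\alpha}{\kappa}C_{ab},\qquad
E=\Box\vartheta+\frac{\alpha}{4}{}^*\!RR,
\label{eq:field}\\
C_{ab}&=\nabla_c\vartheta\,\epsilon^{cde}{}_{(a}\nabla_{|e|}R_{b)d}
+\nabla_c\nabla_d\vartheta\,{}^*\!R^{d}{}_{(ab)}{}^{c}.
\label{eq:Ctensor}
\end{align}
Diffeomorphism invariance of the action implies, for arbitrary fields,
\begin{equation}
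\nabla^a\hat e_{ab}=-\frac{1}{2\kappa}E\,\nabla_b\vartheta,\qquad
\hat e_{ab}\equiv e_{ab}-\tfrac12g_{ab}e^c{}_c .
\label{eq:noether}
\end{equation}

We take as given a background solution in the form of a power series in $\alpha$,
\begin{equation}
\bar g=g_{\rm K}+O(\alpha),\qquad \bar\vartheta=O(\alpha),
\end{equation}
which is invariant under $\xi=\partial_t$. Here $g_{\rm K}$ is the Kerr metric with mass $M>0$ and any spin $a$. In dCS gravity, the metric correction starts at $O(\alpha^2)$. We work on any $\xi$-invariant open region, which may extend across the future horizon.

The proof of Eq.~\eqref{eq:scheme} does not use the form of $C_{ab}$ or ${}^*\!RR$. It holds if the dCS interaction is replaced by $\alpha$ times any scalar that is polynomial in $\vartheta$, the curvature, and their covariant derivatives.

\subsection{Ringdown expansion}
\label{sec:expansion}

Choose complex frequencies $\omega_1,\dots,\omega_d$ and bookkeeping amplitudes $\varepsilon_1,\dots,\varepsilon_d$. Like QNM frequencies, the $\omega_k$ may be power series in $\alpha$. For a multi-index $I$ of nonnegative integers, set $\omega_I=\sum_kI_k\omega_k$. A \emph{ringdown series} is a formal series
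\begin{equation}
T=\bar T+\sum_{I\neq0}\sum_{j\geq0}\varepsilon^I\alpha^j\,e^{-i\omega_It}\,T_{Ij},
\qquad \Lie_\xi\bar T=\Lie_\xi T_{Ij}=0,
\label{eq:series}
\end{equation}
with smooth complex coefficients, where $t$ is a fixed smooth function with $\xi(t)=1$. The exponentials are not expanded in $\alpha$. We call $|I|+j$ the \emph{order} of a term. These series are closed under products, derivatives and analytic functions. Our one assumption on the frequencies is
\begin{equation}
\omega_I^{(0)}\equiv\omega_I\big|_{\alpha=0}\neq0\qquad\text{for all }I\neq0.
\label{eq:nonzero}
\end{equation}
It holds for any set of damped modes, since then ${\rm Im}\,\omega_I^{(0)}<0$.

A \emph{ringdown solution} is a pair of such series $(g,\vartheta)$, with background $(\bar g,\bar\vartheta)$, that solves the field equations. Gauge transformations act by $\exp\Lie_X$, where the vector $X$ is a ringdown series with $\bar X=0$. Linear theory is the case $d=1$ with $\varepsilon^2$ discarded, and all arguments below respect this truncation.

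\section{An exact curvature-metric identity}
\label{sec:identity}

The Kerr metric has a conformal Killing-Yano two-form that is fixed by its Weyl tensor and whose divergence is $\xi$~\cite{WP}. In this section, we define the same objects for a general metric and compute their failure to be symmetries. No field equation is used. There are three steps:
\begin{enumerate}
\item build a two-form $Y$ and a vector $K$ from the Weyl tensor;
\item solve the Bianchi identity algebraically for the trace-free part of $\nabla Y$;
\item differentiate once more, which gives one identity for the metric and one of Teukolsky type.
\end{enumerate}

\subsection{Principal frame and Weyl scalars}

Let $P_{abcd}=\frac14(g_{ac}g_{bd}-g_{ad}g_{bc}+i\epsilon_{abcd})$ be the projector onto self-dual two-forms, and let $W$ be the self-dual part of the Weyl tensor $C_{abcd}$. Assume that $W_{ab}{}^{cd}$, acting on self-dual two-forms, has a simple nonzero eigenvalue. We write it as $-4\Psi_2$ and define $z$ by
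\begin{equation}
\Psi_2=-M/z^3 .
\end{equation}
The eigenform $F$ of a simple eigenvalue is not null, so we can normalize it by $F_a{}^cF_{cb}=g_{ab}$. Its two eigenspaces are null planes. Locally there is then a null tetrad, complex if $g$ is complex, in which
\begin{equation}
F=n\wedge l+m\wedge\mb,\qquad U=l\wedge m,\qquad V=n\wedge\mb
\end{equation}
form a basis of self-dual two-forms. Here $(l\wedge m)_{ab}=l_am_b-m_al_b$.

We multiply two-forms and vectors as matrices, so that $(Fv)_a=F_{ab}v^b$, and we set $v_\pm=\frac12(1\pm F)v$. The tetrad relations give
\begin{gather}
F^2=1,\quad FU=-UF=U,\quad VF=-FV=V,\quad U^2=V^2=0,\quad UVv=v_+,\quad VUv=v_-,
\label{eq:algebra}\\
4P=-F\otimes F-2U\otimes V-2V\otimes U .
\label{eq:P}
\end{gather}
Since $W$ is trace free and $F$ is an eigenform,
\begin{equation}
W=\Psi_2\left(\tfrac32F\otimes F+2P\right)+w,\qquad
w=\Psi_0\,V\otimes V+\Psi_4\,U\otimes U,
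\label{eq:W}
\end{equation}
where $\Psi_0=C_{lmlm}$ and $\Psi_4=C_{n\mb n\mb}$.

We also need the operator $N$ that applies $F$ to each index in turn,
\begin{equation}
(NT)_{ab\cdots}=F_a{}^cT_{cb\cdots}+F_b{}^cT_{ac\cdots}+\cdots .
\end{equation}
We call its eigenvalues weights. The vectors $v_\pm$ have weight $\pm1$, and $U,F,V$ have weights $2,0,-2$. Because $F$ is antisymmetric, $N$ commutes with traces and obeys $T\cdot NT'=-NT\cdot T'$. On products of two two-forms,
\begin{equation}
\Pi=\tfrac{1}{192}N^2(N^2-4)
\end{equation}
is the self-adjoint projector onto the span of $U\otimes U$ and $V\otimes V$.

The objects $F$, $z$, $w$, $N$ and $\Pi$ do not depend on the tetrad. They are local, covariant, analytic functions of the metric and its curvature. For Kerr, the eigenvalues of $W$ are $(-4\Psi_2,2\Psi_2,2\Psi_2)$, so these objects exist for every ringdown series. We fix the orientation, the sign of $F$ and the branch of $z$ by requiring the Kinnersley tetrad and $z=r-ia\cos\theta$ at order zero.

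\subsection{Solution of the Bianchi identity}

Define
\begin{equation}
Y=zF,\qquad K_a=\tfrac13\nabla^bY_{ab},\qquad
H_{bcd}=\nabla_bY_{cd}+4P_{cdbe}K^e .
\label{eq:YKH}
\end{equation}
The tensor $H$ is the trace-free part of $\nabla Y$. Since $\nabla_aF$ is self-dual and orthogonal to $F$, we may write $\nabla_aF=p_aU+q_aV$. With $s=\nabla\ln z$, we then have $3K=z(Fs+Up+Vq)$, and Eqs.~\eqref{eq:algebra} and \eqref{eq:P} give
\begin{align}
H&=(zs-FK)\otimes F+(zp-2VK)\otimes U+(zq-2UK)\otimes V\nonumber\\
&=\frac z3\Big[(2s-Up+Vq)\otimes F+(3p_++p_--2Vs)\otimes U+(3q_-+q_++2Us)\otimes V\Big].
\label{eq:Hcomp}
\end{align}

Next, let $B_{bcd}=\nabla^a(W-w)_{abcd}$. We differentiate Eq.~\eqref{eq:W}, using $\nabla P=0$, $\nabla\Psi_2=-3\Psi_2s$ and $\nabla^aF_{ab}=-(Up+Vq)_b$, and find
\begin{equation}
B=\frac{3\Psi_2}{2}\Big[F(2s-Up+Vq)\otimes F+(-p_++p_--2Vs)\otimes U+(q_--q_+-2Us)\otimes V\Big].
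\label{eq:Bcomp}
\end{equation}
The bracket in Eq.~\eqref{eq:Hcomp} is obtained from that in Eq.~\eqref{eq:Bcomp} by multiplying the parts of weight $3,1,-1,-3$ by $-3,1,-1,3$, respectively. These are the values of $N(5-N^2)/4$. Therefore,
\begin{equation}
H=-\frac{z^4}{18M}\,N(5-N^2)\,B .
\label{eq:HB}
\end{equation}

The Bianchi identity reads $\nabla^aW_{abcd}=2P_{cd}{}^{ef}\nabla_eS_{fb}$, where $S$ is the Schouten tensor. Hence
\begin{equation}
B_{bcd}=2P_{cd}{}^{ef}\nabla_eS_{fb}-\nabla^aw_{abcd},\qquad
S_{ab}=\tfrac12\left(R_{ab}-\tfrac16g_{ab}R\right).
\label{eq:B}
\end{equation}
All of $H$ is thus determined linearly by $w$ and the Ricci tensor.

\subsection{Metric and Teukolsky identities}

We apply $\nabla^c$ to $\nabla_bY_{cd}=H_{bcd}-4P_{cdbe}K^e$ and symmetrize in $b$ and $d$. On the left,
\begin{equation}
\nabla^c\nabla_bY_{cd}=-3\nabla_bK_d+R_{cb}Y^c{}_d+R_{decb}Y^{ce},
\end{equation}
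and the last term is antisymmetric in $b$ and $d$. On the right, the Levi-Civita term drops out, and $\nabla^aK_a=0$ because $K$ is the divergence of a two-form. What remains is $-\nabla^cH_{(bd)c}-\nabla_{(b}K_{d)}$. Thus,
\begin{equation}
2\nabla_{(a}K_{b)}=\nabla^cH_{(ab)c}+R_{c(a}Y^c{}_{b)} .
\label{eq:first}
\end{equation}

For the second identity, we contract $2\nabla_{[a}\nabla_{b]}Y_{cd}=R_{ceab}Y^e{}_d+R_{deab}Y_c{}^e$ with $l^am^bl^cm^d$. The right side becomes $2z\Psi_0$. On the left, $K$ drops out, because $P_{cdbe}l^cm^d=\frac12U_{be}$ and $Ul=Um=0$. The same argument applies to $n^a\mb^bn^c\mb^d$, so
\begin{equation}
l^am^bl^cm^d\,\nabla_{[a}H_{b]cd}=z\Psi_0,\qquad
n^a\mb^bn^c\mb^d\,\nabla_{[a}H_{b]cd}=-z\Psi_4 .
\label{eq:second}
\end{equation}

It is useful to regard these expressions as operators. Let $\chi=\Pi\chi$, and let $\sigma$ be any symmetric tensor. Define $B(\chi,\sigma)$ and $H(\chi,\sigma)$ by Eqs.~\eqref{eq:B} and \eqref{eq:HB}, with $(w,R_{ab})$ replaced by $(\chi,\sigma_{ab})$. Set
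\begin{align}
\cZ_g(\chi,\sigma)_{ab}&=\nabla^cH(\chi,\sigma)_{(ab)c}+\sigma_{c(a}Y^c{}_{b)},
\label{eq:Z}\\
\cT_g(\chi,\sigma)_{abcd}&=\Pi\big(\nabla_{[a}H(\chi,\sigma)_{b]cd}\big)+\frac z4(N\chi)_{abcd}.
\label{eq:T}
\end{align}
Both are linear, second-order differential operators in $(\chi,\sigma)$. Equations~\eqref{eq:first} and \eqref{eq:second} state that every metric of the class considered obeys
\begin{equation}
\boxed{\;\Lie_{K[g]}\,g=\cZ_g\big(w[g],{\rm Ric}[g]\big),\qquad
\cT_g\big(w[g],{\rm Ric}[g]\big)=0 .\;}
\label{eq:identity}
\end{equation}
Exact equations of Teukolsky type are known~\cite{MTF}. To our knowledge, the first relation has not appeared before beyond linear order about a vacuum type-D metric.

\subsection{Consistency check: the Kerr limit}
\label{sec:kerr}

For Kerr, $w$ and the Ricci tensor vanish, so $H=0$. Equation~\eqref{eq:Hcomp} then gives $p_+=q_-=0$ and $K=F\nabla z$. In the Kinnersley tetrad,
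\begin{equation}
K=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{|z|^2}-\frac{a^2\sin^2\theta\,\partial_t+a\partial_\phi}{|z|^2}=\xi .
\end{equation}
Let $\chi=\chi_0V\otimes V+\chi_4U\otimes U$. Because $p_+=q_-=0$, the divergences of its two terms have pure weights $-3$ and $3$. Dropping the subscript on $\cZ$ and $\cT$ for the Kerr metric, we obtain
\begin{align}
\cZ(\chi,0)_{ab}&=\frac{2}{3M}\nabla^c\Big[z^4\nabla^d(\chi_0V\otimes V-\chi_4U\otimes U)_{d(ab)c}\Big],
\label{eq:ZKerr}\\
\cT(\chi,0)_{lmlm}&=-\frac{z^4}{3M}\Big[(\tho-4\rho-\rho^*)(\tho'-\rho')-(\eth-4\tau-\tau'^*)(\eth'-\tau')-3\Psi_2\Big]\chi_0 .
\end{align}
The second line uses the notation of Ref.~\cite{GHP}. Together with its primed version, it shows that $\cT(\chi,0)=0$ is the pair of Teukolsky equations.

The linearization of Eq.~\eqref{eq:identity} about Kerr, for an arbitrary perturbation $h$, is
\begin{equation}
\Lie_\xi h+\Lie_{\delta K}g_{\rm K}=\cZ(\delta w,\delta{\rm Ric}),\qquad
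\cT(\delta w,\delta{\rm Ric})=0 .
\label{eq:AAB}
\end{equation}
The first relation is the AAB identity~\cite{AAB}. In particular, $M$ times Eq.~\eqref{eq:ZKerr} equals the vacuum part of Eq.~(42) of Ref.~\cite{WKD}, including its coefficient.

We will use one published property of this tensor. If $\chi_0$ and $\chi_4$ are any solutions of the homogeneous Teukolsky equations, then the complex metric perturbation $\cZ(\chi,0)$ has
\begin{equation}
\delta C_{lmlm}=\Lie_\xi\chi_0,\qquad \delta C_{n\mb n\mb}=\Lie_\xi\chi_4 .
\label{eq:circular}
\end{equation}
This is the classical formula for the Weyl scalars of a Hertz-potential metric~\cite{CCK}. In this normalization, it follows from Eqs.~(34a), (34c), (34e), (34g) and (42) of Ref.~\cite{WKD}.

\section{Curvature-metric dictionary for rotating dCS gravity}
\label{sec:dictionary}

We now turn Eq.~\eqref{eq:identity} into the correspondence in Eq.~\eqref{eq:scheme}. The idea is to choose a gauge in which $K$ is unperturbed. The left side of the first identity is then essentially $-i\omega$ times the metric perturbation. We will
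\begin{enumerate}
\item impose this gauge and define $(\psi_0,\psi_4,\varphi)$;
\item solve the first identity for the metric and obtain a closed system;
\item show that a homogeneous problem on Kerr has only the zero solution;
\item deduce that every solution of the closed system solves all the field equations.
\end{enumerate}

\subsection{From the metric to the curvature variables}
\label{sec:forward}

Let $\bar K=K[\bar g]=\xi+O(\alpha)$. We impose the gauge condition
\begin{equation}
K[g]=\bar K .
\label{eq:gauge}
\end{equation}
Because $K$ is covariant, the metric $\exp(\Lie_X)g$ satisfies this condition exactly when $\exp(\Lie_X)K[g]=\bar K$. Since $\Lie_X\xi=-\Lie_\xi X$, the $(I,j)$ coefficient of this equation contains $X_{Ij}$ only through the term $i\omega_I^{(0)}X_{Ij}$. Its other terms involve $K[g]$ and coefficients of $X$ of lower order. By Eq.~\eqref{eq:nonzero}, there is exactly one solution $X$. Each gauge class therefore has exactly one representative that obeys Eq.~\eqref{eq:gauge}.

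For this representative, we define $\psi$ and $\varphi$ by
\begin{equation}
w[g]=\Pi[g]\,(\bar w+\psi),\qquad \bar\Pi\psi=\psi,\qquad \vartheta=\bar\vartheta+\varphi .
\label{eq:variables}
\end{equation}
The projectors $\Pi[g]$ and $\bar\Pi$ agree at $\varepsilon=0$, so $\Pi[g]$ maps the range of $\bar\Pi$ isomorphically onto its own range. Thus $\psi$ exists and is unique. Its two components in the principal tetrad of $\bar g$ are $\psi_0=\psi_{lmlm}$ and $\psi_4=\psi_{n\mb n\mb}$. By construction, $(\psi_0,\psi_4,\varphi)$ depend only on the gauge class.

\subsection{From the curvature variables to the metric}
\label{sec:inverse}

Conversely, let $\psi=\bar\Pi\psi$ and $\varphi$ be any ringdown series that vanish at $\varepsilon=0$. Consider the equation
\begin{equation}
\Lie_{\bar K}\,g=\cZ_g\Big(\Pi[g](\bar w+\psi),\;\Sigma[g,\bar\vartheta+\varphi]\Big).
\label{eq:reconstruct}
\end{equation}
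At $\varepsilon=0$, it is the identity~\eqref{eq:identity} for the background. In its $(I,j)$ coefficient, the unknown $g_{Ij}$ appears on the left as $-i\omega_I^{(0)}g_{Ij}$. The right side contains only metric coefficients of lower order. Indeed, both arguments of $\cZ_g$ vanish at order zero, and $\Sigma$ depends on the metric only through a term with an explicit factor $\alpha$.

Equation~\eqref{eq:reconstruct} therefore has a unique solution $g=G(\psi,\varphi)$ with background $\bar g$. Each of its coefficients is a differential polynomial in finitely many coefficients of $\psi$ and $\varphi$.

Substituting this solution into the second identity and into the scalar equation gives
\begin{equation}
\cT_g\Big(\Pi[g](\bar w+\psi),\;\Sigma[g,\bar\vartheta+\varphi]\Big)=0,\qquad
E[g,\bar\vartheta+\varphi]=0,\qquad g=G(\psi,\varphi).
\label{eq:closed}
\end{equation}
These are three scalar equations for $(\psi_0,\psi_4,\varphi)$ alone. At each order, the new coefficients appear only through the two Teukolsky operators and the wave operator of Kerr. All other terms are built from lower orders.

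\subsection{A vanishing result on Kerr}
\label{sec:vanishing}

It is not obvious that Eq.~\eqref{eq:closed} implies all ten metric equations. The following statement is what we need.

\medskip
\noindent\emph{On Kerr, let a vector $\eta$, a tensor $\chi=\Pi\chi$ and a symmetric tensor $e$ have time dependence $e^{-i\omega t}$ with $\omega\neq0$. If}
\begin{equation}
\Lie_\eta g_{\rm K}=\cZ(\chi,e),\qquad \cT(\chi,e)=0,\qquad \nabla^a\hat e_{ab}=0,
\label{eq:residualKerr}
\end{equation}
\emph{then $\eta$, $\chi$ and $e$ all vanish.}
\medskip

The proof is a version of Wald's adjoint argument~\cite{CCK}, which has also been applied to the AAB identity~\cite{WKD}. Take two pairs $x=(\chi,e)$ and $x'=(\chi',e')$ with divergence-free $\hat e$ and $\hat e'$. Assume that one pair has compact support, and define
\begin{equation}
\beta(x,x')=\int\big[\hat e\cdot\cZ(x')+\chi\cdot\cT(x')\big]\,dV .
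\end{equation}
The divergence condition is equivalent to $\nabla^aS_{ab}=\nabla_bS^a{}_a$ for the tensor $S$ built from $e'$. It makes $B(x')$ trace free, and hence also $H(x')$ and $\cZ(x')$. We may therefore replace $\hat e$ in the first term by $2S$, with $S$ now built from $e$. We integrate by parts once, and use the fact that $H(x')$ is self-dual in its last two indices. This gives
\begin{equation}
\beta(x,x')=\int\Big[-\frac{z^4}{18M}B(x)\cdot N(5-N^2)B(x')+e^{ab}e'_{ca}Y^c{}_b+\frac z4\chi\cdot N\chi'\Big]dV .
\end{equation}
Since $N$ and $Y$ are antisymmetric, each term changes sign under $x\leftrightarrow x'$. Hence $\beta(x,x')=-\beta(x',x)$.

Now let $x$ solve Eq.~\eqref{eq:residualKerr}, and take $x'=(\delta w[h],\delta{\rm Ric}[h])$ for an arbitrary compactly supported $h$. Then $\hat e'$ is divergence free by the linearized Bianchi identity. Equations~\eqref{eq:residualKerr} and \eqref{eq:AAB} give
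\begin{equation}
\beta(x',x)=\int\hat e'\cdot\Lie_\eta g_{\rm K}\,dV=0,\qquad
\beta(x,x')=\int\hat e\cdot(\Lie_\xi h+\Lie_{\delta K}g_{\rm K})\,dV=i\omega\int\hat e\cdot h\,dV .
\end{equation}
As $h$ is arbitrary, $e=0$.

It follows that $\chi$ solves the homogeneous Teukolsky equations and that $\cZ(\chi,0)=\Lie_\eta g_{\rm K}$ is pure gauge. The extreme Weyl scalars of a pure-gauge Kerr perturbation vanish, so Eq.~\eqref{eq:circular} gives $\omega\chi=0$. Finally, $\Lie_\eta g_{\rm K}=0$, and the covariance of $K$ implies $0=\delta K[\Lie_\eta g_{\rm K}]=\Lie_\eta\xi=i\omega\eta$. This proves the statement.

\subsection{Full rotating transformation}
\label{sec:full}

We can now state and prove the main result.

\medskip
\noindent\emph{Assume Eq.~\eqref{eq:nonzero}. The map $(g,\vartheta)\mapsto(\psi_0,\psi_4,\varphi)$ of Sec.~\ref{sec:forward} is a bijection from the gauge classes of ringdown solutions onto the solutions of Eq.~\eqref{eq:closed}. Its inverse is $g=G(\psi,\varphi)$, $\vartheta=\bar\vartheta+\varphi$.}
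\medskip

Start with a ringdown solution in the gauge~\eqref{eq:gauge}. With $K=\bar K$, ${\rm Ric}=\Sigma$ and Eq.~\eqref{eq:variables}, the first identity in Eq.~\eqref{eq:identity} becomes Eq.~\eqref{eq:reconstruct}. By uniqueness, $g=G(\psi,\varphi)$, so the map is injective. The second identity and the scalar field equation then give Eq.~\eqref{eq:closed}.

Conversely, let $(\psi,\varphi)$ solve Eq.~\eqref{eq:closed}, and set $g=G(\psi,\varphi)$. Define the residuals
\begin{equation}
\eta=K[g]-\bar K,\qquad \chi=w[g]-\Pi[g](\bar w+\psi),\qquad
e={\rm Ric}[g]-\Sigma[g,\bar\vartheta+\varphi].
\end{equation}
They vanish at $\varepsilon=0$, and $\Pi[g]\chi=\chi$. Equation~\eqref{eq:identity} holds for $g$ whether or not $g$ solves a field equation. We subtract Eqs.~\eqref{eq:reconstruct} and \eqref{eq:closed} from it, and use Eq.~\eqref{eq:noether} with $E=0$. The result is
\begin{equation}
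\Lie_\eta g=\cZ_g(\chi,e),\qquad \cT_g(\chi,e)=0,\qquad \nabla^a\hat e_{ab}=0 .
\label{eq:residual}
\end{equation}

Suppose that a residual is nonzero, and pick a term $(I,j)$ of lowest order at which this happens. Necessarily $I\neq0$. Equation~\eqref{eq:residual} is linear in the residuals, so its $(I,j)$ coefficient is Eq.~\eqref{eq:residualKerr} with $\omega=\omega_I^{(0)}$. By Sec.~\ref{sec:vanishing}, all three $(I,j)$ coefficients vanish, which is a contradiction. Thus $e=0$, and $(g,\vartheta)$ is a ringdown solution. Since also $\eta=0$ and $\chi=0$, it obeys Eq.~\eqref{eq:gauge}, and its curvature variables are the given $(\psi,\varphi)$. This completes the proof.

\subsection{Linear modes and Teukolsky-Starobinsky identities}
\label{sec:linear}

For a linear mode $(h,\delta\vartheta)$ of frequency $\omega$, given in any gauge, the forward map is
\begin{equation}
\psi_0=(\delta C+\Lie_X\bar w)_{lmlm},\quad
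\psi_4=(\delta C+\Lie_X\bar w)_{n\mb n\mb},\quad
\varphi=\delta\vartheta+X^a\nabla_a\bar\vartheta,\quad
X=\Lie_{\bar K}^{-1}\delta K[h].
\label{eq:linforward}
\end{equation}
Here $\Lie_{\bar K}=-i\omega+\Lie_{\bar K-\xi}$ is inverted as a geometric series. To derive Eq.~\eqref{eq:linforward}, note that $\bar\Pi\,\delta\Pi\,\bar\Pi=0$ for any projector, so that $\psi=\bar\Pi(\delta w+\Lie_X\bar w)$. Moreover, in the fixed background tetrad, $(C-w)_{lmlm}$ is quadratic in quantities that vanish on the background. These are $F_{lm}$, $g_{ll}$, $g_{lm}$, $g_{mm}$ and the anti-self-dual part of $l\wedge m$. Hence $\delta w_{lmlm}=\delta C_{lmlm}$, and likewise for the other component.

The inverse map follows by linearizing Eq.~\eqref{eq:reconstruct}:
\begin{equation}
h=\sum_{k\geq0}\left(\frac i\omega\right)^{k+1}\mathcal Q^k\,
\cZ_{\bar g}\Big(\psi,\;\frac1\kappa\nabla_{(a}\bar\vartheta\nabla_{b)}\varphi-\frac\alpha\kappa C_{ab}[\bar g,\varphi]\Big),
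\label{eq:lininverse}
\end{equation}
where
\begin{equation}
\mathcal Qh=\frac{d}{d\varepsilon}\,\cZ_g\big(\Pi[g]\bar w,\Sigma[g,\bar\vartheta]\big)\Big|_{g=\bar g+\varepsilon h,\ \varepsilon=0}-\Lie_{\bar K-\xi}h .
\end{equation}
In dCS gravity, $\mathcal Q=O(\alpha^2)$. The terms $k=0$ and $k=1$ thus give the metric through $O(\alpha^3)$ at any spin.

The construction can be repeated with the opposite duality, that is, with $m\leftrightarrow\mb$. Equation~\eqref{eq:linforward} then defines two more invariants, $\tilde\psi_0$ and $\tilde\psi_4$. For a real perturbation, they are the complex conjugates of $\psi_0$ and $\psi_4$, but for a single complex mode they are not. Evaluating them on Eq.~\eqref{eq:lininverse} expresses them as differential operators acting on $(\psi_0,\psi_4,\varphi)$. These relations are the Teukolsky-Starobinsky identities of dCS gravity. At $\alpha=0$, they reduce to the Kerr identities~\cite{TP} in the form of Refs.~\cite{AAB,WKD}. By Sec.~\ref{sec:full}, they exclude no solution of Eq.~\eqref{eq:closed}.

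\subsection{Nonrotating limit}
\label{sec:nonrot}

For $a=0$, the dCS background is Schwarzschild with $\bar\vartheta=0$. Then $\mathcal Q=0$, and the linearized residuals obey Eq.~\eqref{eq:residualKerr} with no expansion in $\alpha$. The linear correspondence therefore holds at finite coupling.

To compare with Ref.~\cite{WLCY}, take a multipole $\ell\geq2$ with $\varphi=R_{\ell m}Y_{\ell m}e^{-i\omega t}/r$. Set $f=1-2M/r$, $\Delta=r^2f$, $\Lambda=\ell(\ell+1)$ and $\lambda=\Lambda-2$. Define radial functions by
\begin{equation}
\big(\psi_0,\ \psi_4,\ \tilde\psi_0\big)=-\frac{\sqrt{\lambda\Lambda}}{2\omega r^2}\,e^{-i\omega t}
\Big(\Phi_+\,{}_{2}Y_{\ell m},\ \tfrac14f^2\Phi_-\,{}_{-2}Y_{\ell m},\ \tilde\Phi_+\,{}_{-2}Y_{\ell m}\Big),
\end{equation}
and introduce
\begin{equation}
D_\pm=\partial_r\mp\frac{i\omega}{f},\qquad
\cO_\pm=\Delta D_\pm^2+2(r+M\pm i\omega r^2)D_\pm\pm6i\omega r-\Lambda,\qquad
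J=\frac{6i\alpha M\omega}{\kappa r^2}R_{\ell m}.
\end{equation}
We show in the Appendix that a mode containing both parities obeys
\begin{align}
\cO_\pm\Phi_\pm&=D_\pm^2J,
\label{eq:teuk0}\\
24iM\omega\,r\Psi_{\rm RW}&=\mathcal I_+-\mathcal I_-,
\label{eq:inverse0}\\
12iM\omega\,\tilde\Phi_+&=r^2D_+^4(r^2f^2\Phi_-)-\lambda\Lambda\Phi_+-(\cO_++\lambda+\Lambda)D_+^2J,
\label{eq:TS0}
\end{align}
where
\begin{equation}
\mathcal I_\pm=(\pm2i\omega r^2-2r+6M)\Big[\Delta D_\pm\Phi_\pm+(4M\pm2i\omega r^2)\Phi_\pm-D_\pm J\Big]
+(\Lambda\mp2i\omega r)(\Delta\Phi_\pm-J).
\label{eq:I}
\end{equation}

Equation~\eqref{eq:inverse0} inverts the odd-parity Chandrasekhar map of Ref.~\cite{WLCY} without a prior separation into parities. Inserted into the scalar master equation, whose source is $\Psi_{\rm RW}$, it closes the system. Equation~\eqref{eq:TS0} is the radial Teukolsky-Starobinsky identity left open in Ref.~\cite{WLCY}. Related formulas for a prescribed stress tensor in GR are given in Refs.~\cite{Lousto,WKD}.

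\subsection{Remarks on scope and interpretation}

\noindent\textit{a.~Spectrum and isospectrality breaking.}
Both linear maps are differential operators with smooth tensorial coefficients. They preserve smoothness at the future horizon, as well as the outgoing form defined in Sec.~\ref{sec:obs}. With these boundary conditions, Eq.~\eqref{eq:closed} has exactly the modes of the field equations modulo gauge, with none lost and none added. At $\alpha=0$, the equations for $\psi_0$ and $\psi_4$ decouple and describe the two tensor degrees of freedom. Any splitting of the spectrum is contained in the corrections to this $3\times3$ system at a single frequency $\omega$.

\medskip
\noindent\textit{b.~The frequency condition.}
Equation~\eqref{eq:nonzero} cannot be dropped. Already in GR, a change of $M$ or $a$ has $\psi_0=\psi_4=\varphi=0$ and is not a gauge transformation. Stationary perturbations need other methods, such as that of Ref.~\cite{LY}. No other frequency is excluded. In particular, the dictionary holds at the algebraically special frequencies, where inversion from one Weyl scalar fails.

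\medskip
\noindent\textit{c.~Real solutions.}
The vector $K$ is complex, so a real solution is in general represented by a complex metric in its gauge class. At linear order, the real part of any reconstructed mode is a real solution. At nonlinear order, one takes the set of frequencies to be closed under $\omega\to-\omega^*$. A class then contains a real solution if and only if it equals its conjugate class. To see this, repeat Sec.~\ref{sec:forward} with the average of $K$ and its opposite-duality partner. That gauge condition is invariant under conjugation, so its unique representative in a self-conjugate class is real.

\section{Observables for rotating dCS black holes}
\label{sec:obs}

The scalar field appears explicitly in the reconstructed metric, Eq.~\eqref{eq:lininverse}, with coefficients that grow with $r$. One may therefore ask whether it is needed to obtain the strain from the Weyl scalars. In this section, we show for linear modes that it is not. We work modulo an arbitrary fixed power of $\alpha$, and the modes need only be defined at large $r$.

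\subsection{Outgoing expansions}

We use outgoing Kerr coordinates $(u,r,\theta,\phi)$, take $t=u$ in Eq.~\eqref{eq:series}, and measure falloff in the associated Cartesian components. We assume that the background has an expansion in $1/r$ with
\begin{equation}
\bar g-g_{\rm K}=O(r^{-3}),\qquad \bar\vartheta=O(r^{-2}).
\label{eq:falloff}
\end{equation}
This describes a BH with total mass $M$, spin $a$, and no scalar monopole, and it is the behavior of the known dCS solutions~\cite{background}. It implies $\bar R_{ab}=O(r^{-5})$, $\bar w=O(r^{-5})$ and $\bar K-\xi=O(r^{-2})$. We choose the principal tetrad to agree with the Kinnersley tetrad up to $O(r^{-2})$.

A field is \emph{outgoing} if it is $e^{-i\omega u}$ times an asymptotic series in decreasing integer powers of $r$, with smooth angular coefficients. We allow the series to start at a positive power, and all expansions may be differentiated term by term. Equations~\eqref{eq:linforward} and \eqref{eq:lininverse} preserve this class. The retarded time obeys
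\begin{equation}
\nabla_au=-l_a+O(r^{-1}),\qquad (\nabla u)^2=O(r^{-2}),\qquad
\nabla_a\nabla_bu=-\frac2r\,m_{(a}\mb_{b)}+O(r^{-2}).
\end{equation}
For an outgoing tensor $T=O(r^{-k})$, it follows that
\begin{equation}
\nabla_aT=i\omega l_aT+O(r^{-k-1}),\qquad
\Box T=\frac{2i\omega(1-k)}{r}\,T+O(r^{-k-2}).
\label{eq:rules}
\end{equation}
It also follows that $v^av'^b\nabla_a\nabla_bT=O(r^{-k-2})$ for $v,v'\in\{l,m\}$.

We apply these rules to an outgoing $h=O(r^{-k})$, for which
\begin{equation}
\delta R_{ab}=-\tfrac12\Box h_{ab}+\nabla_{(a}d_{b)}+O(r^{-k-3}),\qquad d_b=\nabla^a\hat h_{ab}.
\label{eq:dRic}
\end{equation}
Suppose that
\begin{equation}
\delta R_{ab}=O(r^{-k-1}),\qquad \delta R_{mm},\ \delta R_{\mb\mb}=O(r^{-k-2}).
\label{eq:condition}
\end{equation}
The first condition forces $d=O(r^{-k-1})$, so $l^a\hat h_{ab}=0$ at leading order. The leading coefficient of $h$ is then the sum of a transverse-traceless (TT) tensor and a term $l_{(a}v_{b)}$. An outgoing gauge vector of order $r^{-k}$ removes the latter. Since $\nabla_md=O(r^{-k-2})$, we also have
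\begin{equation}
\delta R_{mm}=\frac{i\omega(k-1)}{r}\,h_{mm}+O(r^{-k-2}),
\label{eq:transport}
\end{equation}
and likewise for $\mb\mb$. Thus, if Eq.~\eqref{eq:condition} holds and $k\neq1$, then $h$ is gauge equivalent to a perturbation of order $r^{-k-1}$. If $k=1$, its leading term can be made TT.

\subsection{Tensor polarizations}

For outgoing $h=O(r^{-k})$ and $\delta\vartheta=O(r^{-j})$, Eqs.~\eqref{eq:field}, \eqref{eq:Ctensor} and \eqref{eq:falloff} give
\begin{equation}
\delta\Sigma_{ab}=O(r^{-k-3})+O(r^{-j-3}),\qquad
\delta\Sigma_{mm},\ \delta\Sigma_{\mb\mb}=O(r^{-k-3})+O(r^{-j-4}).
\label{eq:sourcefalloff}
\end{equation}
The extra power in the second estimate has two origins. The kinetic term contains $\nabla_m\delta\vartheta=O(r^{-j-1})$. The leading C-tensor term is proportional to $\omega^2\,\delta\vartheta\;{}^*\!\bar R_{lmml}$, and this curvature component vanishes for Kerr. The scalar equation gives $\Box\delta\vartheta=O(r^{-k-3})$.

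Suppose that an outgoing solution has $h,\delta\vartheta=O(r^{-k})$ with $k\leq1$. Then Eq.~\eqref{eq:condition} holds. If $k<1$, we can remove the leading term of $h$, and the leading term of $\delta\vartheta$ vanishes by Eq.~\eqref{eq:rules}. After finitely many steps, we reach a gauge with
\begin{equation}
h_{ab}=\frac{c_{ab}(\theta,\phi)}{r}\,e^{-i\omega u}+O(r^{-2}),\qquad \delta\vartheta=O(r^{-1}),
\label{eq:TT}
\end{equation}
where $c_{ab}$ is TT. Only the $+$ and $\times$ polarizations are present, in agreement with Ref.~\cite{WSY}.

We next estimate the gauge term in Eq.~\eqref{eq:linforward} for $h=O(r^{-k})$. The perturbed Weyl tensor is $O(r^{-k})$, and the gap between the background eigenvalues is of order $M/r^3$. Hence $\delta F$ and $\delta z/z$ are $O(r^{3-k})$, while $\delta K$ and $X$ are $O(r^{4-k})$. This gives
\begin{equation}
\Lie_X\bar w=O(r^{-k-1}),\qquad (\Lie_X\bar w)_{lmlm}=O(r^{-k-2}),
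\label{eq:gaugeterm}
\end{equation}
where the second estimate holds because $X$ is differentiated only along $l$ and $m$.

In the gauge~\eqref{eq:TT}, we have $\delta C_{n\mb n\mb}=\frac12\omega^2h_{\mb\mb}+O(r^{-2})$, and the gauge term is $O(r^{-2})$. The same holds for the opposite duality. Therefore,
\begin{equation}
h_+-ih_\times=\frac{2}{\omega^2}\,\psi_4+O(r^{-2}),\qquad
h_++ih_\times=\frac{2}{\omega^2}\,\tilde\psi_4+O(r^{-2}).
\label{eq:strain}
\end{equation}
These are the GR formulas, and they hold at any spin and to all orders in $\alpha$.

\subsection{Absence of a scalar term}

Equation~\eqref{eq:strain} does not yet answer the question. A complex mode needs both relations, and $\tilde\psi_4$ is computed from a Teukolsky-Starobinsky identity that contains $\varphi$. Let $A_0(\theta,\phi)$ be the coefficient of $e^{-i\omega u}r^{-5}$ in $\psi_0$, and let $A_4(\theta,\phi)$ be the coefficient of $e^{-i\omega u}r^{-1}$ in $\psi_4$. We now prove that every outgoing solution obeys
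\begin{equation}
c_{ab}=0\quad\Longleftrightarrow\quad A_0=A_4=0 .
\label{eq:iff}
\end{equation}

Suppose first that $c_{ab}=0$, so that $h=O(r^{-2})$ and $\delta\vartheta=O(r^{-1})$. By Eq.~\eqref{eq:sourcefalloff}, $\delta R_{ab}=O(r^{-4})$, and its $mm$ and $\mb\mb$ components are $O(r^{-5})$. Equation~\eqref{eq:condition} then holds for $k=2$, and again for $k=3$. There is thus a gauge with $h=O(r^{-4})$. In that gauge, $\delta C_{lmlm}=O(r^{-6})$, because its second derivatives of $h$ are taken along $l$ and $m$. With Eq.~\eqref{eq:gaugeterm}, we get $\psi_0=O(r^{-6})$ and $\psi_4=O(r^{-4})$, so $A_0=A_4=0$.

For the converse, we first note that any TT tensor $c_{ab}$ is the leading coefficient of a formal outgoing vacuum series on Kerr. Start from $h=c\,e^{-i\omega u}/r$, and suppose that $\delta R_{ab}=O(r^{-k})$ with $k\geq2$. By the Bianchi identity, the leading coefficient of $\delta R_{ab}$ is a TT tensor plus a term $l_{(a}v_{b)}$. For $k=2$, the TT part is absent by Eq.~\eqref{eq:transport}. For $k\geq3$, the same equation shows that a TT correction to $h$ of order $r^{1-k}$ cancels it. The remaining term $l_{(a}v_{b)}$ is canceled by a correction of order $r^{-k}$, since the leading coefficient of $d_b$ in Eq.~\eqref{eq:dRic} can be chosen freely. Induction on $k$ gives the series.

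Now suppose that $A_0=A_4=0$, but $c=\alpha^jc^{(j)}+O(\alpha^{j+1})$ with $c^{(j)}\neq0$. Let $h^{\rm vac}$ be a vacuum series with leading coefficient $c^{(j)}$. Modulo $\alpha^{j+1}$, the pair $(h-\alpha^jh^{\rm vac},\delta\vartheta)$ solves the linearized equations and has zero strain. By the first part, its coefficients $A_0$ and $A_4$ vanish. Hence so do those of $h^{\rm vac}$ on Kerr.

A nonzero outgoing series that solves the Teukolsky equation starts at exactly $r^{-5}$ for $\psi_0$ and $r^{-1}$ for $\psi_4$~\cite{Teukolsky}. Both Weyl scalars of $h^{\rm vac}$ therefore vanish as series, and Eq.~\eqref{eq:AAB} shows that $h^{\rm vac}$ is pure gauge. Its invariants $\psi_4$ and $\tilde\psi_4$ are then both zero, and Eq.~\eqref{eq:strain} gives $c^{(j)}=0$. This contradiction proves Eq.~\eqref{eq:iff}.

By linearity, two outgoing modes of the same frequency have the same $h_+$ and $h_\times$ exactly when they have the same $(A_0,A_4)$, however much their scalar waves differ. The scalar field can change the waveform only by changing $\psi_0$ and $\psi_4$ through Eq.~\eqref{eq:closed}. This is how scalar-led frequencies can enter the tensor channel, as discussed for nonrotating BHs in Refs.~\cite{WLCY,Macedo}.

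\section{Conclusions}
\label{sec:conclusions}

We have extended the curvature-metric dictionary of dCS gravity~\cite{WLCY} from linear perturbations of nonrotating BHs to arbitrary spin, and to all orders in the coupling and the amplitude. Ringdown solutions modulo gauge are equivalent to solutions of three unconstrained equations for $(\psi_0,\psi_4,\varphi)$. The metric follows from these variables by differentiation and division by the frequency. The result rests on the exact identity in Eq.~\eqref{eq:identity}, and on the antisymmetry of its Kerr linearization.

For linear modes, we obtained the Teukolsky-Starobinsky identities of the theory, with the radial identity in closed form at zero spin. We also showed that the separation found in Ref.~\cite{WLCY} survives rotation. The scalar field enters the map between curvature and metric at finite radius, but it does not enter the map from curvature to strain.

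Several questions remain. The background is an input, stationary perturbations are excluded, and the rotating results are statements about formal series. We have not computed QNM frequencies or excitation amplitudes, although Eq.~\eqref{eq:closed} reduces each order of that problem to separable Kerr equations with known sources. The strain result is restricted to linear modes and uses the absence of a scalar monopole. It therefore does not cover scalar-Gauss-Bonnet BHs, even though the bijection does. Whether a monopole introduces a direct scalar term in the relation between $(A_0,A_4)$ and the strain is a natural next question.

\appendix
\section{Nonrotating inverse map and Teukolsky-Starobinsky identity}

Here we derive Eqs.~\eqref{eq:teuk0}--\eqref{eq:TS0}. The inputs are the axial master equation and the RW-gauge metric amplitudes~\cite{Molina,WLCY},
\begin{equation}
\Big[(f\partial_r)^2+\omega^2-f\Big(\frac{\Lambda}{r^2}-\frac{6M}{r^3}\Big)\Big]\Psi_{\rm RW}=\frac{fJ}{r^3},\qquad
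h_1=\frac yf,\qquad h_0=\frac{if}{\omega}\,\partial_ry,
\end{equation}
where $y=r\Psi_{\rm RW}$. The odd-parity Weyl scalars of Ref.~\cite{WLCY}, with the factor $e^{-i\omega t}$ removed, are
\begin{equation}
\psi_0=\frac{i\sqrt{\lambda\Lambda}}{2r^2}\,D_+\Big(h_1+\frac{h_0}{f}\Big)\,{}_2Y_{\ell m},\qquad
\psi_4=-\frac{i\sqrt{\lambda\Lambda}f^2}{8r^2}\,D_-\Big(h_1-\frac{h_0}{f}\Big)\,{}_{-2}Y_{\ell m}.
\end{equation}
Since $h_1\pm h_0/f=\pm(i/\omega)D_\pm y$, odd modes have $\Phi_\pm=D_\pm^2y$. The exchange $m\leftrightarrow\mb$ gives $\tilde\Phi_+=-\Phi_+$ for odd parity and $\tilde\Phi_+=\Phi_+$ for even parity.

\medskip
\noindent\textit{Odd parity.}
Write $\nu=2i\omega$ and $y_k=D_+^ky$. The master equation becomes $Ly=J$, with
\begin{equation}
Ly=\Delta y_2+(\nu r^2-2r+6M)y_1-(\nu r+\lambda)y .
\label{eq:L0}
\end{equation}
Using $[D_+,r]=1$, we find
\begin{align}
D_+Ly&=\Delta y_3+(\nu r^2+4M)y_2+(\nu r-\Lambda)y_1-\nu y,
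\label{eq:L1}\\
D_+^2Ly&=\Delta y_4+(\nu r^2+2r+2M)y_3+(3\nu r-\Lambda)y_2,
\label{eq:L2}\\
D_+^3Ly&=\Delta y_5+(\nu r^2+4r)y_4+(5\nu r-\lambda)y_3+3\nu y_2,
\label{eq:L3}\\
D_+^4Ly&=\Delta y_6+(\nu r^2+6r-2M)y_5+(7\nu r+4-\lambda)y_4+8\nu y_3 .
\label{eq:L4}
\end{align}
The operator $L$ is even in $\omega$, so the same relations hold with $D_+\to D_-$ and $\nu\to-\nu$. Equation~\eqref{eq:L2} is Eq.~\eqref{eq:teuk0}. Eliminating $y_1$ between Eqs.~\eqref{eq:L0} and \eqref{eq:L1} gives
\begin{equation}
\mathcal I_\pm=(\lambda\Lambda\pm12iM\omega)\,y,
\label{eq:Iy}
\end{equation}
and the difference of these two relations is Eq.~\eqref{eq:inverse0}.

Next, $r^2f^2D_-^2y=(r-2M)^2y_2+2\nu\Delta y_1+(\nu^2r^2-2M\nu)y$, so that
\begin{align}
D_+^4(r^2f^2D_-^2y)={}&(r-2M)^2y_6+\big[8(r-2M)+2\nu\Delta\big]y_5+(12+16\nu r-18M\nu+\nu^2r^2)y_4\nonumber\\
&+(24\nu+8\nu^2r)y_3+12\nu^2y_2 .
\end{align}
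Multiply this by $r^2$. Then subtract Eqs.~\eqref{eq:L4}, \eqref{eq:L3} and \eqref{eq:L2}, multiplied by $\Delta$, $\nu r^2+2r+2M$ and $3\nu r+\lambda$, respectively. The terms in $y_6,\dots,y_3$ cancel, which leaves the operator identity
\begin{equation}
r^2D_+^4\,r^2f^2D_-^2=(\lambda\Lambda-12iM\omega)D_+^2+(\cO_++\lambda+\Lambda)D_+^2L .
\label{eq:opid}
\end{equation}
Applied to $y$, this is Eq.~\eqref{eq:TS0} for odd parity.

\medskip
\noindent\textit{Even parity.}
These modes have $J=0$ and are vacuum perturbations of Schwarzschild. They obey the Teukolsky equations $\cO_\pm\Phi_\pm=0$. They also obey the vacuum Teukolsky-Starobinsky identity, Eq.~(47) of Ref.~\cite{WKD}, which is Eq.~\eqref{eq:TS0} with $J=0$. It remains to show that they do not contribute to Eq.~\eqref{eq:inverse0}.

First let $\lambda\Lambda\neq\pm12iM\omega$. By Eq.~\eqref{eq:Iy}, $D_\pm^2$ maps the two-dimensional kernel of $L$ injectively into that of $\cO_\pm$, and hence onto it. We may thus write $\Phi_\pm=D_\pm^2y_\pm$ with $Ly_\pm=0$. Comparing Eq.~\eqref{eq:opid} for $y_-$ with Eq.~\eqref{eq:TS0} for $\tilde\Phi_+=\Phi_+$ gives
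\begin{equation}
(\lambda\Lambda-12iM\omega)\,y_-=(\lambda\Lambda+12iM\omega)\,y_+ .
\end{equation}
By Eq.~\eqref{eq:Iy}, this says that $\mathcal I_+=\mathcal I_-$. The two excluded frequencies follow by continuity, since solutions of the Zerilli equation with fixed data at a point depend continuously on $\omega$.

\end{document}
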